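\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Ad}{\mathrm{Ad}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\thmbox}[1]{\par\medskip\noindent\fbox{\parbox{0.98\linewidth}{#1}}\par\medskip}

\title{\textbf{Filling the big holes of golden gates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Golden gates approximate almost every element of $\PU(2)$ with optimal efficiency, but they leave big holes: their covering exponent lies between $4/3$ and $2$, whereas the volume bound is $1$. Sarnak asked how small the covering exponent of a finite gate set can be. We show that the infimum is $1$, in $\PU(2)$ and in every compact connected simple Lie group with trivial centre. A second construction removes the big holes with one fixed finite set of auxiliary gates. Every element of $\PU(2)$ is within $\eps$ of a golden circuit of asymptotically minimal length followed by $o(\log\frac1\eps)$ auxiliary gates, and there are only $\eps^{-3-o(1)}$ such circuits.
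\end{abstract}

\section{Introduction}

The \emph{covering problem} for quantum gates is to find a finite set of unitaries whose short products approximate every unitary, with as little waste as possible. For background, see the letter of Sarnak~\cite{Sarnak} and the paper of Parzanchevski \& Sarnak~\cite{PS}.

Throughout, $G$ is a compact connected simple Lie group with trivial centre, of dimension $n$, with Haar probability measure $\mu$. The main example is $\PU(2)$, for which $n=3$. We realise $G$ as a group of orthogonal matrices and measure distances with the Euclidean norm $|\cdot|$ on matrices. A \emph{gate set} is a finite subset $S=S^{-1}$ of $G$, and $S^t$ is the set of products of at most $t$ of its elements. If $t(\eps)$ is the least $t$ for which $S^t$ is $\eps$-dense, then the \emph{covering exponent} of $S$ is
$$
K(S)\;=\;\limsup_{\eps\to0}\frac{\log|S^{t(\eps)}|}{n\log(1/\eps)} .
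$$
Logarithms are to base $2$ unless another base is shown.

A ball of radius $\eps$ has measure comparable to $\eps^n$, so $K(S)\geq1$. This is the analogue of the Moore bound for graphs. If $K(S)>1$, then $S$ has \emph{big holes}: for some $c>0$ and infinitely many $t$, the $N$ points of $S^t$ miss a ball of measure $N^{-1+c}$. Sarnak~\cite{Sarnak} asked how small $K(S)$ can be made, and the existence of gate sets without big holes is posed as an open problem in~\cite[Section~1]{PS}.

The best gate sets in the literature are the arithmetic \emph{golden gates} in $\PU(2)$, which go back to Lubotzky, Phillips \& Sarnak~\cite{LPS} and have analogues in $\PU(3)$~\cite{EP}. In $\PU(2)$ they satisfy $\frac43\leq K\leq2$; see~\cite{Harman,Sarnak,PS}. The value $\frac43$ is expected, and Browning, Kumaraswamy \& Steiner~\cite{BKS} derived the corresponding statement for integer points on the $3$-sphere from a twisted form of Linnik's conjecture. We know of no published unconditional bound below $2$ for any gate set.

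Our first construction yields gate sets in every $G$ whose covering exponent is arbitrarily close to $1$. In $\PU(2)$, eight gates suffice to get below $2$, and twenty to get below $\frac43$.

Our second construction works with a single gate set. We adjoin finitely many auxiliary gates to a set of golden gates, and allow a circuit of length $t$ to end with $O(t^{0.95})$ of them. The $N$ circuits so obtained meet every ball of measure $N^{-1+o(1)}$, so they have no big holes. The restriction on the auxiliary gates matters in the count. We do not prove that any one gate set has $K(S)=1$ when all of its words are counted. Both constructions involve random choices, and neither comes with a fast algorithm for finding the circuits.

The language of long and short blocks comes from Bevan's work on the degree--diameter problem~\cite{Bevan}. In the butterfly group $\bbZ_q^{\,r}\rtimes\bbZ_r$, he uses two kinds of generator. Those of the first kind write the long blocks of a vector with no waste, but do not reach the whole group. Those of the second kind carry arbitrary shifts, and just one of them, placed in a short block, corrects each word. They are few, so they hardly raise the degree. For us, the long blocks come from a gate set with a large spectral gap, and the task is to design a short block that moves every point out of the holes.

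We need four standard facts. For a finite multiset $X$ in $G$, let $\|X\|$ be the norm of the average of $\pi(x)$ over $x\in X$, where $\pi$ is the left regular representation on the space $L^2_0(G)$ of functions of mean zero. First,
\begin{equation}\label{eqHoles}
\mu\{g:\operatorname{dist}(g,X)>\eps\}\;=\;O\big(\|X\|^2\eps^{-n}\big).
\end{equation}
Indeed, if $D$ is the $\eps$-ball about the identity, then the average of the indicators of the balls $xD$ has mean $\mu(D)$ and variance at most $\|X\|^2\mu(D)$, so Chebyshev's inequality applies; see~\cite[Section~3]{PS}.

Secondly, for each prime $p\equiv1\pmod4$ there is a gate set $S_p$ of size $p+1$ in $\PU(2)$ whose reduced words of length $t$ form a multiset of norm at most $(t+1)p^{-t/2}$~\cite{LPS}. These are the golden gates that we use.

Thirdly, every $G$ contains a gate set $S_*$ with $\|S_*\|<1$; see~\cite{BdS}. We fix one, and call words in it \emph{ordinary}. By~\eqref{eqHoles}, the ordinary words of length $O(k)$ are $2^{-k}$-dense, as in~\cite{HRC}.

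Finally, a multiset in a finite abelian group has \emph{bias} at most $\kappa$ if the average over it of each nontrivial character has modulus at most $\kappa$. By Hoeffding's inequality, a group of order $N\geq2$ contains such a multiset of size $O(\kappa^{-2}\log N)$; compare~\cite{AR}.

\section{The first construction}

Here the short block has bounded length. Say that a gate set $S$ has \emph{rate} $\rho$ if, for each $t$, some multiset of elements of $S^t$ has norm at most $\rho^{\,t-o(t)}$. We use the fact that one random translation squares the measure of an uncovered set, a device familiar from Babai \& Erd\H{o}s~\cite{BE}.

\thmbox{
\begin{thm}\label{thmFirst}
Let $S_0$ be a gate set of size $d$ and rate $\rho<1$, and let $m\geq1$. For almost every $(b_1,\ldots,b_m)\in G^m$, the gate set $S=S_0\cup\{b_1^{\pm1},\ldots,b_m^{\pm1}\}$ satisfies
$$
K(S)\;\leq\;(1+2^{-m})\,\frac{\log(d+2m-1)}{2\log(1/\rho)} .
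$$
\end{thm}
}

\begin{proof}
Fix $\alpha>2^{-m}$. For a positive integer $s$, let $t=\lceil(1+\alpha)ns/(2\log(1/\rho))\rceil$, and let $H_0$ be the set of points at distance more than $2^{-s}$ from $S_0^t$. By~\eqref{eqHoles}, $\mu(H_0)\leq2^{-\alpha ns+o(s)}$.

Choose the $b_i$ independently according to $\mu$, and put $H_i=H_{i-1}\cap H_{i-1}b_i$. Given $b_1,\ldots,b_{i-1}$, the expectation of $\mu(H_i)$ is $\mu(H_{i-1})^2$. So, with probability at least $1-m/s^2$, we have $\mu(H_i)\leq s^2\mu(H_{i-1})^2$ for every $i$, and hence
$$
s^2\mu(H_m)\;\leq\;\big(s^2\mu(H_0)\big)^{2^m}\;=\;o(2^{-ns}).
$$
By the Borel--Cantelli lemma, almost surely this holds for all large $s$. In particular, $H_m$ then contains no ball of radius $2^{-s}$.

By induction, each point outside $H_i$ is within $2^{-s}$ of $S^{t+i}$. Thus $S^{t+m}$ is $2^{1-s}$-dense. It has $O((d+2m-1)^{t+m})$ elements, which gives the bound with $\alpha$ in place of $2^{-m}$. Now let $\alpha$ decrease to $2^{-m}$ along a sequence.
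\end{proof}

We treat $\PU(2)$ first, since there the long blocks are ready made: $S_p$ has rate $p^{-1/2}$.

\thmbox{
\begin{cor}\label{corFirst}
For every prime $p\equiv1\pmod4$ and every $m\geq1$, there is a gate set of size $p+1+2m$ in $\PU(2)$ with covering exponent at most $(1+2^{-m})\log_p(p+2m)$.
\end{cor}
}

Taking $p=5$ and $m=1$ gives eight gates with $K<1.82$. Taking $p=13$ and $m=3$ gives twenty gates with $K<1.3$, which is smaller than the lower bound $\frac43$ for golden gates. With $m=\lceil\log p\rceil$, we get $K=1+O(1/p)$.

For a general group, we make the long blocks from walks on the butterfly group. This step is a version of the wide replacement product of Ben-Aroya \& Ta-Shma~\cite{BT}, which was extended to unitary representations by Jeronimo, Mittal, Roy \& Wigderson~\cite{JMRW}. We include a proof of what we need.

\thmbox{
\begin{thm}\label{thmInf}
In every compact connected simple Lie group with trivial centre, the infimum of $K(S)$ over all gate sets $S$ is $1$.
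\end{thm}
}

\begin{proof}
Let $r,R\geq2$ be integers and let $0<\kappa<\frac14$. The ordinary words of a suitable length form a multiset $(g_a)_{a\in\bbZ_q}$ of norm at most $\kappa$, where $\log q=O(\log\frac1\kappa)$. Let $Y$ be a multiset in $\bbZ_q^{\,r}$ of bias at most $\kappa$ and size $k=O(r\kappa^{-2}\log\frac1\kappa)$.

Consider the walks $v^1,\ldots,v^R$ in $\bbZ_q^{\,r}$ that start anywhere and have steps in $Y$. With each we associate the gate $g_{a_1}\cdots g_{a_R}$, where $a_i$ is coordinate $i$ of $v^i$, coordinates being numbered modulo $r$. These gates form a multiset $X$ of size $q^rk^{R-1}$. We claim that
\begin{equation}\label{eqButterfly}
\|X\|\;\leq\;\big(2\kappa^{1-1/r}\big)^R .
\end{equation}

On functions $\phi:\bbZ_q^{\,r}\to L^2_0(G)$, define unitary operators $U_i$ by $(U_i\phi)(v)=\pi(g_{v_i})\phi(v)$. Let $A$ be the average of the translations by elements of $Y$, and let $P$ be the average of all translations. Then $P$ is a projection, $\|A-P\|\leq\kappa$, and $\|X\|=\|PU_1AU_2\cdots AU_RP\|$. Writing each $A$ as $P+(A-P)$ gives $2^{R-1}$ terms. Each term is a product of segments
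$$
PU_{i+1}(A-P)U_{i+2}\cdots(A-P)U_{i+\ell}P
$$
whose lengths $\ell$ sum to $R$.

A segment of length $1$ has norm at most $\kappa$. One of length $\ell>r$ has norm at most $\kappa^{\ell-1}\leq\kappa^{\ell(1-1/r)}$. Suppose that $2\leq\ell\leq r$, and replace each factor $A-P$ by some fixed translation. Since $\ell$ distinct coordinates of a uniformly random vector are independent and uniform, the resulting operator is $\big(\frac1q\sum_a\pi(g_a)\big)^\ell P$, whichever translations were used. As $A-P$ is a combination of translations with coefficients summing to zero, the segment vanishes. This proves~\eqref{eqButterfly}.

So $X\cup X^{-1}$ has rate $(2\kappa^{1-1/r})^R$, and Theorem~\ref{thmFirst} supplies a gate set with
$$
K\;\leq\;(1+2^{-m})\,\frac{\log(2q^rk^R+2m)}{2R\log(\kappa^{1/r-1}/2)} .
$$
If we let $R\to\infty$ and then $\kappa\to0$, the right side tends to at most $(1+2^{-m})/(1-\frac1r)$. Both $m$ and $r$ are arbitrary.
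\end{proof}

\section{The second construction}

In Theorem~\ref{thmFirst}, each halving of the excess requires a new random gate. We now make five random gates do all the work, by using their digits repeatedly, shifted by different amounts. If $u$ is at distance $2^{-\tau}$ from the identity, then $xux^{-1}$ depends on $x$ with Lipschitz constant $O(2^{-\tau})$. We think of this as a shift of the digits of $x$ by $\tau$ places, and call $\tau$ the \emph{depth} of $u$.

An ordinary word achieves depth $\tau$ with length $O(\tau)$, which is too long for a short block. So we begin by making gates for which every shift is cheap. They resemble Khintchine's singular systems~\cite{Khintchine}. The use of commutators to reach a given depth, and of conjugation to adjust the result, comes from the Solovay--Kitaev algorithm; see Kuperberg~\cite{Kuperberg}.

Let $\g$ be the Lie algebra of $G$. The adjoint representation is absolutely irreducible, so we can fix a finite set $F$ of ordinary words such that the maps $\Ad_f$, $f\in F$, span $\operatorname{End}\g$. Since $\g$ has trivial centre and $[\g,\g]=\g$, compactness gives a constant $c>0$ with the following properties, for all nonzero $U,V\in\g$ and $\Delta\in\operatorname{End}\g$.
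\begin{itemize}\itemsep0pt
\item[(F1)] Some $f\in F$ satisfies $|[U,\Ad_fV]|\geq c|U||V|$.
\item[(F2)] The map $(Q_f)\mapsto\sum_f[Q_f,\Ad_fV]$ from $\g^F$ to $\g$ is onto, with singular values at least $c|V|$.
\item[(F3)] The map $(Y_f)\mapsto\sum_f\Ad_f\Delta Y_f$ from $\g^F$ to $\g$ is onto, with singular values at least $c|\Delta|$.
\end{itemize}
In the rest of this section, $s$ is a large integer and $M=\lfloor\sqrt s\rfloor$. In the next two proofs, implied constants depend only on $G$ and on choices that are made once and for all.

\thmbox{
\begin{lem}\label{lemShift}
There is a gate set $B_0\supseteq S_*$ with the following property. For every integer $\tau$ with $2M\leq\tau\leq s$, and every $Y\in\g$ with $|Y|\leq1$, some word $u$ of length $O(s^{4/5})$ in $B_0$ satisfies
$$
u\;=\;1+2^{-\tau}Y+O(2^{-\tau-M}).
$$
\end{lem}
}

\begin{proof}
We first find a word that doubles depths. Take $E,E'\in\g$ with $[E,E']\neq0$. Summing over an orthonormal basis $(e_i)$ of $\g$, we have
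$$
|U|^2[E,E']\;=\;\sum_i\big[\langle U,e_i\rangle E,\langle U,e_i\rangle E'\big]\;=\;\sum_{f,f'\in F}c_{f,f'}[\Ad_fU,\Ad_{f'}U]
$$
for suitable real $c_{f,f'}$ independent of $U$. Perturb these coefficients to rationals and clear denominators. This gives integers $c_{f,f'}$ for which the last sum is nonzero on the unit sphere. That sum is the quadratic term, at $u=\exp U$, of the product of group commutators
$$
W(u)\;=\;\prod_{f,f'}\big[fuf^{-1},f'uf'^{-1}\big]^{c_{f,f'}} .
$$
Hence $|W(u)-1|$ is comparable to $|u-1|^2$ for all $u$ near $1$.

Let $\theta>0$ be small, and fix $u_0\in G$ with $|u_0-1|=\theta^3$. Given vectors $Q_j\in\g$ with $|Q_j|\leq\theta^{5\cdot2^j}$ for $j\geq1$, put $u_j=\exp(Q_j)W(u_{j-1})$. If $\theta$ is small enough, induction gives
\begin{equation}\label{eqDepths}
\theta^{4\cdot2^j-1}\;\leq\;|u_j-1|\;\leq\;\theta^{2\cdot2^j+1}.
\end{equation}
Let $C$ be the length of $W$ as a word in $u^{\pm1}$ and $S_*$, and take an integer $e\geq2$ with $C+1\leq2^{e/2}$. By~\eqref{eqDepths}, the map $(Q_j)_{j\geq1}\mapsto(\exp^{-1}u_{j+e})_{j\geq1}$ sends our product of closed balls into itself. It is continuous in the product topology, so by the Schauder--Tychonoff theorem it has a fixed point. At the fixed point,
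$$
u_{j+e}\;=\;u_jW(u_{j-1})^{-1}\qquad(j\geq1).
$$
Let $B_0=S_*\cup\{u_0^{\pm1},\ldots,u_e^{\pm1}\}$. By induction, $u_j$ is a word in $B_0$ of length at most $(C+1)^{j/e}\leq2^{j/2}$, while its depth is comparable to $2^j$.

Choose $j$ so that the depth $\delta$ of $u_j$ is comparable to $s^{4/5}$. Then $u_j$ has length $O(s^{2/5})$. If $\tau<7\delta$, an ordinary word within $2^{-\tau-M}$ of $\exp(2^{-\tau}Y)$ is as required, so assume that $\tau\geq7\delta$.

By (F1), if $v$ and $v'$ are near $1$, then for some $f\in F$ the depth of $[v,fv'f^{-1}]$ is the sum of their depths, up to $O(1)$. Splitting $k$ repeatedly into nearly equal halves, we obtain for each $k\geq1$ a word of length $O(k^2s^{2/5})$ and depth $k\delta+O(k)$. Take $k=\lfloor\tau/\delta\rfloor-1=O(s^{1/5})$. This gives a word $v=\exp V$ of length $O(s^{4/5})$ whose depth $\sigma$ satisfies
$$
\tau-3\delta\;\leq\;\sigma\;\leq\;\tau-M,\qquad\text{and hence}\qquad2\sigma\;\geq\;\tau+M .
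$$

By (F2), $2^{-\tau}Y=\sum_f[Q_f,\Ad_fV]$ for some $Q_f\in\g$ with $|Q_f|=O(2^{\sigma-\tau})$. Let $g_f$ be an ordinary word within $2^{\sigma-\tau-M}$ of $\exp Q_f$, of length $O(s^{4/5})$. Since $|Q_f|^2=O(2^{\sigma-\tau-M})$, we have
$$
\prod_f\,[g_f,fvf^{-1}]\;=\;1+\sum_f(\Ad_{g_f}-1)\Ad_fV+O(2^{-2\sigma})\;=\;1+2^{-\tau}Y+O(2^{-\tau-M}).\qedhere
$$
\end{proof}

With these shifts, a short block turns any prescribed sequence of almost-coverings into coverings. The proof combines Kaufman's argument for random projections~\cite{Kaufman} with a decomposition into scales, as in the local entropy averages of Hochman \& Shmerkin~\cite{HS}. The short block plays the part of a merger in the theory of randomness extraction~\cite{DW}.

\thmbox{
\begin{thm}\label{thmFill}
Let $A_1,A_2,\ldots$ be closed subsets of $G$ with $\mu(G\setminus A_s)\leq2^{-s^{0.95}}$ for all large $s$. Then, for almost every $(x_1,\ldots,x_5)\in G^5$, the gate set $B=B_0\cup\{x_1^{\pm1},\ldots,x_5^{\pm1}\}$ has the property that $A_sB^{\lfloor s^{0.95}\rfloor}$ is $2^{-s}$-dense in $G$ for all large $s$.
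\end{thm}
}

\begin{proof}
Call a word in $B$ \emph{short} if its length is at most $s^{0.95}$. Let $\Omega$ be the set of $x=(x_1,\ldots,x_5)$ for which some $g\in G$ satisfies $\operatorname{dist}(gw,A_s)>2^{-s}$ for every short word $w$. By the Borel--Cantelli lemma, it is enough to prove that $\Omega$ has measure less than $s^{-2}$ when $s$ is large.

Suppose not, and let $\nu$ be Haar measure on $G^5$ conditioned on $\Omega$. The condition on $(x,g)$ is open, so we can choose $g=g(x)$ measurably from a countable dense subset of $G$. We will find a short word $w$ for which $g(x)w$, as $x$ varies, is too evenly spread to avoid $A_s$. Write $L=\log s$.

\medskip\noindent\emph{The short block.}
Let $\kappa=s^{-1/15}$. Take a multiset of size $O(\kappa^{-2}L)$ and bias at most $\kappa$ in $\bbZ_s=\{0,\ldots,s-1\}$, and let $T$ be the set of its elements that are at least $2M$. For $\tau\in T$, $f\in F$ and $1\leq i\leq5$, choose $Y_{\tau,f,i}$ independently and uniformly from the unit ball of $\g$. Let $u_{\tau,f,i}$ be the first word, in some fixed order, that satisfies Lemma~\ref{lemShift} for $\tau$ and $Y_{\tau,f,i}$. Define
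$$
\Lambda_\tau(x)\;=\;\prod_{f,i}(fx_i)\,u_{\tau,f,i}\,(fx_i)^{-1},
\qquad
Z(x)\;=\;g(x)\prod_{\tau\in T}\Lambda_\tau(x).
$$
The product over $T$ has length $O(s^{14/15}L)$, so it is short. Thus $\operatorname{dist}(Z(x),A_s)>2^{-s}$ for every $x\in\Omega$.

Choose $x$ according to $\nu$, independently of the vectors $Y_{\tau,f,i}$. We use dyadic cubes in the Euclidean spaces that contain $G$ and $G^5$. For integers $0\leq a,b\leq s$, the \emph{$(a,b)$-cell} of $x$ consists of those $x'\in\Omega$ for which $Z(x')$ lies in the same cube of side $2^{-a}$ as $Z(x)$, and $x'$ lies in the same cube of side $2^{-b}$ as $x$. Let $P(a,b)$ be its $\nu$-measure, which is almost surely positive. For a sufficiently large constant $C_*$, let
$$
P^*(a,b)\;=\;\nu\big\{x':\ |Z(x')-Z(x)|\leq C_*2^{-a},\ \ |x'-x|\leq C_*2^{-b}\big\}.
$$

\medskip\noindent\emph{Counting cells.}
For $a\leq a'$ and $b\leq b'$, each of the random variables
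\begin{equation}\label{eqRatios}
\frac{2^{-na}}{P(a,0)},\qquad
\frac{2^{-ns+s^{0.95}}}{P(s,0)},\qquad
\frac{P^*(a,b)}{P(a,b)},\qquad
\frac{P(a',b)\,P(a,b')}{P(a,b)\,P(a',b')}
\end{equation}
has expectation $O(1)$, even when the vectors $Y_{\tau,f,i}$ are fixed.

Indeed, the expectation of $1/P(a,0)$ is the number of $(a,0)$-cells of positive measure, which is $O(2^{na})$. Each cube of side $2^{-s}$ that meets $Z(\Omega)$ contains the centre of a ball of radius $2^{-s}$ in $G\setminus A_s$. These balls have bounded overlap, so there are $O(2^{ns}\mu(G\setminus A_s))$ such cubes. This deals with the first two variables. For the third, $P^*(a,b)$ is at most the total measure of boundedly many neighbouring cells, and each cell is a neighbour of boundedly many others. For the fourth, an $(a',b')$-cell is the intersection of an $(a',b)$-cell with an $(a,b')$-cell inside the same $(a,b)$-cell. So each $(a,b)$-cell contributes at most its own measure to the expectation.

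\medskip\noindent\emph{The effect of one shift.}
Suppose that $a-b=\tau\in T$ and $a+M\leq s$. We claim that
\begin{equation}\label{eqProjection}
P(a+M,b)\Big/\sum_{\ell=0}^M2^{-n(M-\ell)}P^*(a,b+\ell)
\end{equation}
also has expectation $O(1)$. To see this, fix $x$ and all the random vectors except those with first index $\tau$. Let $Z_0$ be $Z$ with the factor $\Lambda_\tau$ omitted. Then $Z=Z_0D$, where $D=\Pi^{-1}\Lambda_\tau\Pi$ and $\Pi$ is the product of the factors that follow $\Lambda_\tau$.

Give matrix-valued functions on $G^5$ the submultiplicative norm that is the sum of the supremum and the Lipschitz constant. In this norm $\Pi^{\pm1}=1+O(s2^{-2M})$, so by Lemma~\ref{lemShift},
$$
D(y)\;=\;1+2^{-\tau}\sum_{f,i}\Ad_f\Ad_{y_i}Y_{\tau,f,i}+O(2^{-\tau-M})
$$
in the same norm. Let $C_12^{-b}$ be the diameter of a cube of side $2^{-b}$. If $|x'-x|\leq C_12^{-b}$, it follows that
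\begin{equation}\label{eqLinear}
D(x)D(x')^{-1}\;=\;1+2^{-\tau}\sum_{f,i}\Ad_f(\Ad_{x_i}-\Ad_{x'_i})Y_{\tau,f,i}+O(2^{-a-M}),
\end{equation}
and in particular $D(x)D(x')^{-1}=1+O(2^{-a})$. Also, since the metric is bi-invariant,
\begin{equation}\label{eqDistance}
|Z(x')-Z(x)|\;=\;\big|Z_0(x)^{-1}Z_0(x')-D(x)D(x')^{-1}\big| .
\end{equation}

For $0\leq\ell\leq M$ and a large constant $C_2$, put
$$
E_\ell\;=\;\big\{x'\in\Omega:\ |Z_0(x')-Z_0(x)|\leq C_22^{-a},\ \ |x'-x|\leq C_12^{-b-\ell}\big\}.
$$
These sets do not depend on the vectors that remain random. By~\eqref{eqDistance}, whatever those vectors are, $E_0$ contains the $(a+M,b)$-cell of $x$, and $\nu(E_\ell)\leq P^*(a,b+\ell)$ provided that $C_*$ is large enough.

Let $x'\in E_\ell\setminus E_{\ell+1}$, where $\ell<M$. As $G$ has trivial centre, $\Ad$ is a bi-Lipschitz embedding, so for some $i$ the norm of $\Ad_{x_i}-\Ad_{x'_i}$ is at least a constant times $2^{-b-\ell}$. By (F3), the middle term on the right of~\eqref{eqLinear} has density $O(2^{n(a+\ell)})$ on $\g$. By~\eqref{eqDistance}, if $x'$ is in the $(a+M,b)$-cell of $x$, then this term lies in a fixed ball of radius $O(2^{-a-M})$. That has probability $O(2^{-n(M-\ell)})$. For $x'\in E_M$ we bound the probability by $1$. So the expectation of $P(a+M,b)$ is $O\big(\sum_\ell2^{-n(M-\ell)}\nu(E_\ell)\big)$, and the claim follows.

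\medskip\noindent\emph{A typical outcome.}
There are $O(s^4)$ variables in~\eqref{eqRatios} and~\eqref{eqProjection}. By Markov's inequality, we can fix an outcome in which none exceeds $s^5$. Put $I(a,b)=-\log P(a,b)$, which is nonnegative and nondecreasing in each argument. Note that $P(a,b)\leq P^*(a,b+1)$, and that $P(a,b)=O(s^22^{-5nb})$ because $\Omega$ has measure at least $s^{-2}$. We therefore have
\begin{gather}
I(s,0)\;\leq\;ns-s^{0.95}+O(L),\label{eqDeficit}\\
I(a,0)\leq na+O(L),\quad I(a,b)\geq5nb-O(L),\quad I(a,b+1)\leq I(a,b)+O(L),\label{eqSize}\\
I(a',b')+I(a,b)\;\leq\;I(a',b)+I(a,b')+O(L)\qquad(a\leq a',\ b\leq b'),\label{eqSub}
\end{gather}
and, whenever $a-b\in T$ and $a+M\leq s$,
\begin{equation}\label{eqGain}
I(a+M,b)\;\geq\;\min_{0\leq\ell\leq M}\big(I(a,b+\ell)+n(M-\ell)\big)-O(L).
\end{equation}
We finish by showing that these inequalities are inconsistent.

Let $h$ be an integer with $\kappa s\leq h\leq s$, and put $\phi(b)=I(h,b)-nb$ for $0\leq b\leq s$. Let $R$ be the set of $b<h/3$ such that $\phi(b')\geq\phi(b)$ for all $b'\geq b$. By~\eqref{eqSize}, $\phi(0)\leq nh+O(L)$, while $\phi(b)\geq\frac43nh-O(L)$ for $b\geq h/3$. So, for every $y\in[1.1nh,1.2nh]$, the last $b$ with $\phi(b)\leq y$ belongs to $R$. Since $\phi(b+1)\leq\phi(b)+O(L)$, each $b$ arises in this way from an interval of values $y$ of length $O(L)$. Hence $|R|$ is at least a constant times $h/L$.

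Suppose that $h/2\leq a\leq h-M$, and that $a-b\in T$ for some $b\in R$. By~\eqref{eqSub}, for $0\leq\ell\leq M$,
$$
I(a,b+\ell)-I(a,b)\;\geq\;I(h,b+\ell)-I(h,b)-O(L)\;\geq\;n\ell-O(L).
$$
So~\eqref{eqGain} gives $I(a+M,b)-I(a,b)\geq nM-O(L)$, and a second use of~\eqref{eqSub} gives
\begin{equation}\label{eqFull}
I(a+M,0)-I(a,0)\;\geq\;nM-O(L).
\end{equation}

Let $J$ be the set of the remaining integers $a$ in $[h/2,h-M]$. Every difference $a-b$ with $a\in J$ and $b\in R$ lies in $[2M,s)$ but not in $T$, so it is not in our multiset of bias at most $\kappa$. Counting such differences with characters of $\bbZ_s$ gives $0\geq|J||R|/s-\kappa\sqrt{|J||R|}$. Thus $|J|=O(\kappa^2s^2L/h)$.

Now let $h$ run through those numbers $\lfloor s/2^i\rfloor$ that are at least $\kappa s$. We find that~\eqref{eqFull} holds for all but $O(\kappa sL+ML)=O(s^{14/15}L)$ of the integers $a$ in $[0,s-M]$. Therefore
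$$
M\,I(s,0)\;\geq\;\sum_{a=0}^{s-M}\big(I(a+M,0)-I(a,0)\big)\;\geq\;\big(s-O(s^{14/15}L)\big)\big(nM-O(L)\big).
$$
So $I(s,0)\geq ns-O(s^{14/15}L)$. Since $\frac{14}{15}<0.95$, this contradicts~\eqref{eqDeficit}.
\end{proof}

The value of $\kappa$ comes from balancing the long and short blocks. Ignoring logarithms, the short block contains $\kappa^{-2}$ shifts, each of length $s^{4/5}$. It leaves $\kappa s$ depths untreated, and the long block has to make up for these. The two costs agree when $\kappa=s^{-1/15}$. We have not tried to optimise the exponent $\frac45$ or the number of random gates.

Applying Theorem~\ref{thmFill} to golden gates removes their big holes.

\thmbox{
\begin{cor}\label{corNoHoles}
For every prime $p\equiv1\pmod4$ there is a gate set $B$ in $\PU(2)$, of size bounded independently of $p$, with the following property. For all small $\eps$, every element of $\PU(2)$ is within $\eps$ of a circuit that consists of at most
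$$
3\log_p\tfrac1\eps+O\big((\log\tfrac1\eps)^{0.95}\big)
$$
gates from $S_p$, followed by $O((\log\frac1\eps)^{0.95})$ gates from $B$. The number of such circuits is $N=\eps^{-3-o(1)}$, so they meet every ball of measure $N^{-1+o(1)}$.
\end{cor}
}

\begin{proof}
Let $t=\lceil(3s+2s^{0.95})/\log p\rceil$, and let $A_s$ be the closed $2^{-s}$-neighbourhood of $S_p^t$. By~\eqref{eqHoles}, its complement has measure $O(t^2p^{-t}2^{3s})$, which is at most $2^{-s^{0.95}}$ for large $s$. Take $B$ from Theorem~\ref{thmFill}. Then $S_p^tB^{\lfloor s^{0.95}\rfloor}$ is $2^{1-s}$-dense for all large $s$. Counting reduced words shows that it has at most $2^{3s+O(s^{0.95})}$ elements. Now put $s=\lceil\log(2/\eps)\rceil$.
\end{proof}

By the volume bound, the coefficient $3$ cannot be lowered. Without the auxiliary gates, the coefficient is at least $4$. The same proof applies to the Clifford$+T$ gates, for which the circuits of $T$-count $t$ have norm $O(t2^{-t/2})$~\cite{Sarnak,PS}. It gives a $T$-count of $(3+o(1))\log\frac1\eps$ for every target, whereas Selinger~\cite{Selinger} showed that Clifford$+T$ alone needs $4\log\frac1\eps-O(1)$ in the worst case.

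Corollary~\ref{corNoHoles} also improves Corollary~\ref{corFirst} for large $p$, since
$$
K(S_p\cup B)\;\leq\;\log_p(p+|B|)\;=\;1+O\Big(\frac1{p\log p}\Big).
$$
Moreover, the definition in~\cite{Sarnak} allows gates to have different costs, with $S^t$ replaced by the set of circuits of cost at most $t$. Fix $p$, and charge $1$ for a gate in $S_p$ and $w$ for a gate in $B$. The short block then still has cost $o(\log\frac1\eps)$. The reduced words in $S_p$ have generating function $\frac{1+z}{1-pz}$, so there are $O(z^{-t})$ circuits of cost at most $t$ whenever $0<z<\frac1p$ and $|B|z^w\frac{1+z}{1-pz}<1$. It follows that the covering exponent of the single gate set $S_p\cup B$ tends to $1$ as $w\to\infty$. Whether the value $1$ is attained by some gate set with fixed costs remains open.

\end{document}
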